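\documentclass[a4paper, leqno]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\dual}[2]{\langle #1, #2 \rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\sD}{\mathscr D}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

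\begin{document}

\title[On the inviscid limit past fractal obstacles]
{On the inviscid limit for Navier--Stokes flows past fractal obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q30, 76D09, 28A80, 31B15}
\keywords{Inviscid limit, no-slip condition, Leray--Hopf solutions, capacity,
Assouad dimension, John domains}

\begin{abstract}
We prove the inviscid limit for the Navier--Stokes equations with no-slip
condition outside any fixed compact obstacle of Assouad dimension less than
$n-1$ in $\RR^n$ or $\TT^n$, $n=2,3$. Leray--Hopf solutions converge in the
energy norm, at an explicit rate, as long as the Euler solution stays regular.
No analyticity, no symmetry and no hypothesis on the dissipation are needed.
The obstacle may have positive capacity, as the Sierpi\'nski carpet has in
space, and for such self-similar obstacles the enstrophy diverges in the limit.
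We also obtain a friction factor decaying like a power of the Reynolds number,
and the inviscid limit in smooth containers when the fluid adheres to a closed
part of the wall of area zero and slips along the rest.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\in\{2,3\}$, let $G$ be $\RR^n$ or the torus $\TT^n=\RR^n/\mathbb Z^n$,
and let $K\subset G$ be compact. A viscous fluid which occupies
$\Om=G\setminus K$ and adheres to $K$ is governed by
\begin{equation}\label{eq:nse}\tag{NSE}
 \left.\begin{array}{rcl}
 u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla p &=& f\\
 \nabla\cdot u &=& 0\\
 u(0,\cdot) &=& u_0\\
 u|_{K} &=& 0.
 \end{array}\right\}
\end{equation}
Take $f=0$, and let $v$ be a regular solution of the Euler equations on $[0,T]$
with the same initial value. The problem of the inviscid limit asks whether
$u\to v$ in $L^\infty(0,T;L^2)$ as the viscosity $\nu$ tends to zero.

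Without boundary the answer is classical and positive. Under the no-slip
condition the problem has remained open even in the plane, see the survey
\cite{MM}. {\sc Kato} \cite{Kato} showed for smooth bounded domains that
convergence holds if and only if the dissipation in a boundary strip of width
$c\nu$ tends to zero, and many variants of this criterion are known (e.g.\
\cite{CKV,Kelliher}). The unconditional convergence results are of two kinds.
In the first, the data are special: they are symmetric (see \cite{MM}) or
analytic, at least near the wall, as in the short time results of
{\sc Sammartino} and {\sc Caflisch} \cite{SC}, {\sc Maekawa} \cite{Maekawa},
and {\sc Kukavica}, {\sc Vicol} and {\sc Wang} \cite{KVW}. In the second, the
domain changes with $\nu$. Here {\sc Iftimie}, {\sc Lopes Filho} and
{\sc Nussenzveig Lopes} \cite{ILN} treated one obstacle of diameter at most
$c\nu$ (see \cite{HS} for variable density), and {\sc Lacave} and
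{\sc Mazzucato} \cite{LM} and {\sc H\"ofer} \cite{Hoefer} treated lattices of
shrinking particles. For a fixed smooth domain and general data, {\sc Vasseur}
and {\sc Yang} \cite{VY} bound the limiting distance between $u$ and $v$, but
their bound is positive as soon as $v$ slips along the wall.

To our knowledge, no fixed domain was known in which the no-slip condition is
effective and the inviscid limit holds for all regular data. (A set of capacity
zero does not qualify, since \eqref{eq:nse} does not see it.) We settle the
problem for all obstacles of Assouad dimension less than $n-1$. If, moreover,
$s\in[n-2,n-1)$ exceeds the upper box dimension of $K$, then our main result
(Theorem~\ref{thm:main}) gives, for every Leray--Hopf solution with $u_0=v(0)$,
\begin{equation}\label{eq:intro}
 \cE_\nu(u,v):=\sup_{0\le t\le T}\norm{u(t)-v(t)}_2^2
 +\nu\int_0^T\norm{\nabla u}_2^2\,dt\;\le\; C\,\nu^{\,n-1-s}.
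\end{equation}
Here $v$ is the Euler flow in all of $G$, so the obstacle disappears in the
limit. The theorem covers the ternary Cantor set in the plane, and the von Koch
curve and the Sierpi\'nski carpet in space. These sets have positive capacity,
and they do create a boundary layer: we show that $\nabla u$ is unbounded in
$L^2(0,T;L^2)$ unless $v$ vanishes on $K$.

The proof uses Kato's energy argument with a corrector of width comparable to
$\nu$. Two things on which the usual correctors rest are missing here. The set
$K$ has no tubular neighbourhood and may be connected, so it cannot be cut off
particle by particle. Also, Hardy's inequality, which controls the non-linear
term near a wall, may fail. We build the corrector from local capacitary
potentials (Theorem~\ref{thm:corrector}). It is then small exactly where the
Poincar\'e inequality is weak, and the local capacities cancel in the decisive
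estimate. The dimension of $K$ enters through the solvability of the divergence
equation in balls from which $K$ has been removed, and through the size of the
error.

Subsection~\ref{sec:assouad} contains the main result and
Subsection~\ref{sec:lower} the lower bounds. In Subsection~\ref{sec:friction} we
show that the friction factor of a periodic fractal grid decays like a power of
the Reynolds number. In Subsection~\ref{sec:box} we replace the Assouad
dimension by the box dimension, provided that the latter is less than $4/3$ and
$G=\RR^3$. Subsection~\ref{sec:walls} deals with smooth containers in which the
fluid adheres only to a closed part of the wall of area zero. We do not settle
the problem for walls which are adherent on a set of positive area, and we do
not know whether the exponent in \eqref{eq:intro} is optimal.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:abstract} contains
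the general convergence results, which are applied in
Section~\ref{sec:applications}. The correctors are constructed in
Section~\ref{sec:proof}, and a geometric fact is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\in\{2,3\}$, and $G$ is $\RR^n$, $\TT^n$ or a bounded domain with
smooth boundary and outer normal $\mathbf n$. The set $K\subset\overline G$ is
compact and has Lebesgue measure zero, and $\Om=G\setminus K$. If $G$ has a
boundary, we supplement \eqref{eq:nse} on $\partial G\setminus K$ by the slip
condition $u\cdot\mathbf n=0$, $(Du\,\mathbf n)_{\rm tan}=0$, where $Du$ is the
symmetric gradient. Functions are real valued, and norms are taken over $G$
unless indicated otherwise. We write
$E_\delta=\{x\in G:\dist(x,E)<\delta\}$.

\subsection*{Function spaces}
Let $\HH$ be the space of fields in $L^2(G)^n$ which are divergence-free in $G$
and tangent to $\partial G$, and let $\WW=\HH\cap H^1(G)^n$. Let $H^1_K$ be the
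closure in $H^1(G)$ of the functions in $C_c^\infty(\overline G)$ which vanish
near $K$. It contains $H^1_0(\Om)$ and every $H^1$-function vanishing near $K$.
Put
\[
 \widehat\VV=\WW\cap (H^1_K)^n.
\]
If $\partial G\ne\emptyset$ we let $\VV=\widehat\VV$. If $\partial G=\emptyset$
we let, as is customary, $\VV\subset\widehat\VV$ be the $H^1$-closure of the
space $\sD_\sigma(\Om)$ of divergence-free test fields. On $\WW$ we have the
continuous forms
\[
 a(u,w)=2\int_G Du:Dw\,dx,\qquad
 b(u,w,\phi)=\int_G \bigl((u\cdot\nabla)w\bigr)\cdot\phi\,dx=-b(u,\phi,w).
\]
By Korn's inequality there are $k\in(0,1]$ and $k'\ge0$, depending only on $G$,
with
\begin{equation}\label{eq:korn}
 a(w,w)\ge k\norm{\nabla w}_2^2-k'\norm{w}_2^2,\qquad
 |a(u,w)|\le2\norm{\nabla u}_2\norm{\nabla w}_2.
\end{equation}
If $\partial G=\emptyset$, then $a(w,w)=\norm{\nabla w}_2^2$ and we take $k=1$,
$k'=0$.

\subsection*{Solutions}
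Let $u_0$ lie in the $L^2$-closure of $\VV$ and let $f\in L^1(0,T;\HH)$. A
\emph{Leray--Hopf solution} of \eqref{eq:nse} is a weakly continuous map
$u:[0,T]\to\HH$ with $u(0)=u_0$ and $u\in L^2(0,T;\VV)$ such that
\begin{equation}\label{eq:weak}
 \tfrac{d}{dt}\dual{u}{\phi}+\nu a(u,\phi)+b(u,u,\phi)=\dual{f}{\phi},
 \qquad\phi\in\VV,
\end{equation}
in the sense of distributions, and such that for all $t\in[0,T]$
\begin{equation}\label{eq:energy}
 \tfrac12\norm{u(t)}_2^2+\nu\int_0^t a(u,u)\,d\tau
 \le\tfrac12\norm{u_0}_2^2+\int_0^t\dual fu\,d\tau.
\end{equation}
Such solutions are provided by the Galerkin method, with no condition on $K$
(see \cite{Sohr} for the theory in arbitrary domains).

A \emph{regular Euler solution} is an $\HH$-valued function
\[
 v\in C([0,T];H^m(G))\cap C^1([0,T];H^{m-1}(G)),\qquad m>\tfrac n2+1,
\]
with $\dual{v'}{w}+b(v,v,w)=0$ for all $w\in\WW$. Sufficiently regular data
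generate such a solution for some $T>0$, and for all $T$ if $n=2$
(\cite{MB,Temam}).

\subsection*{Capacity}
We fix $\delta_G\in(0,\frac18]$ so small that, for $x\in\overline G$ and
$r\le2\delta_G$, the set $D=G\cap B(x,r)$ is star-shaped with respect to a ball
of radius comparable to $r$. If $w_D$ is the mean of $w$ over $D$, then
\begin{equation}\label{eq:poincare}
 \norm{w-w_D}_{L^q(D)}\le C\,r^{1-\frac n2+\frac nq}\,\norm{\nabla w}_{L^2(D)},
 \qquad q\in\{2,4\},
\end{equation}
with $C=C(G)$. For compact $E\subset\overline G$ and $\delta>0$ we define
\[
 \capa_\delta(E)=\inf\Bigl\{\int_G|\nabla\zeta|^2+\delta^{-2}\zeta^2\,dx:\;
 \zeta\in C_c^\infty(\overline G),\ \zeta=1\text{ near }E\Bigr\}.
\]
By truncation and mollification the infimum is unchanged if we admit Lipschitz
functions or require $0\le\zeta\le1$. The definition, and the choice
$\zeta=\min\{1,(2-2\dist(\cdot,E)/\delta)_+\}$, give
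\begin{equation}\label{eq:cap}
 \capa_{\theta\delta}(E)\le\theta^{-2}\capa_\delta(E)\quad(0<\theta\le1),
 \qquad \capa_\delta(E)\le5\,\delta^{-2}|E_\delta|.
\end{equation}
The next lemma is a form of {\sc Maz'ya}'s capacitary Poincar\'e inequality
\cite{Mazya}.

\begin{lemma}\label{lem:mazya}
Let $x\in K$, $\delta\le\delta_G$ and $D=G\cap B(x,2\delta)$. Then
\[
 \capa_\delta\bigl(K\cap\overline{B}(x,\delta)\bigr)\,|w_D|^2
 \le C(G)\,\norm{\nabla w}_{L^2(D)}^2,\qquad w\in H^1_K.
\]
\end{lemma}

\begin{proof}
We may assume that $w$ is smooth, vanishes near $K$, and has $w_D\ne0$. Take a
cut-off $\eta\in C_c^\infty(B(x,2\delta))$ with $\eta=1$ on
$B(x,\frac32\delta)$ and $|\nabla\eta|\le C/\delta$. Then
$\zeta=\eta\,(w_D-w)/w_D$ is admissible for the capacity, and
\eqref{eq:poincare} yields the claim.
\end{proof}

\subsection*{Permeable sets}
We say that a bounded domain $O$ \emph{has Bogovski\u{\i} constant at most
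$\Lambda$} if there is a linear map $\cB$ from the functions in $C_c^\infty(O)$
with integral zero to $C_c^\infty(O)^n$ such that
\[
 \nabla\cdot\cB g=g\quad\text{and}\quad
 \norm{\nabla\cB g}_{L^2(O)}\le\Lambda\norm{g}_{L^2(O)}.
\]
By density, $\cB$ extends to all $g\in L^2(O)$ with integral zero, with values
in $H^1_0(O)^n$. A bounded domain $O$ is a \emph{$c$-John domain} if there is
$y_0\in O$ such that every $x\in O$ is joined to $y_0$ by a rectifiable curve
$\gamma$ in $O$ which, parametrised by arc length from $x$, satisfies
$\dist(\gamma(t),\partial O)\ge ct$. The divergence equation on John domains was
solved by {\sc Acosta}, {\sc Dur\'an} and {\sc Muschietti} \cite{ADM}. We use
the following version.

\begin{theorem}[{Diening, R\r{u}\v{z}i\v{c}ka, Schumacher
\cite[Theorems 3.8 and 5.2]{DRS}}]\label{thm:drs}
A bounded $c$-John domain in $\RR^n$ has Bogovski\u{\i} constant at most
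$\Lambda(n,c)$.
\end{theorem}

\begin{definition}
The set $K$ is \emph{permeable}, with constants $\Lambda$ and
$\delta_0\in(0,\delta_G]$, if for all $x\in K$ and $\delta\le\delta_0$ the set
$\Om\cap B(x,\delta)$ is connected and has Bogovski\u{\i} constant at most
$\Lambda$.
\end{definition}

\begin{lemma}\label{lem:density}
If $K$ is permeable, then $\VV=\widehat\VV$.
\end{lemma}

\begin{proof}
Only the case $\partial G=\emptyset$ needs an argument. Let
$u\in\widehat\VV$. If $G=\RR^n$, we may assume that $u$ has compact support: we
multiply by a cut-off at a large radius and restore the divergence in an annulus
by Theorem~\ref{thm:drs}. Let $G_0$ be $\TT^n$, or an open ball containing $K$
and the support of $u$. Choose $\phi_l\in C_c^\infty(G_0\setminus K)^n$
converging to $u$ in $H^1$. Then $g_l=\nabla\cdot\phi_l\to0$ in $L^2$.

Each point of $G$ is the centre of a ball $B$ such that $B\setminus K$ is
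connected, is dense in $B$ and has a finite Bogovski\u{\i} constant. In
particular $\Om$ is connected. Cover $\overline{G_0}$ by finitely many such
balls $B_i$, with operators $\cB_i$ and a subordinate partition of unity
$(\chi_i)$. Fix $\psi_i\in C_c^\infty(B_i\setminus K)$ with integral one. Since
$\Om$ is connected, there are $e_i\in C_c^\infty(\Om)^n$ with
$\nabla\cdot e_i=\psi_i-\psi_1$. The numbers $m_{il}=\int\chi_ig_l$ tend to zero
as $l\to\infty$, and $\sum_im_{il}=0$. Hence the fields
\[
 \phi_l-\sum_i\cB_i(\chi_ig_l-m_{il}\psi_i)-\sum_im_{il}\,e_i
\]
belong to $\sD_\sigma(\Om)$ and converge to $u$ in $H^1$.
\end{proof}

\section{Abstract convergence results}\label{sec:abstract}

We first isolate what the energy argument of \cite{Kato} requires of a corrector
when nothing is known about the boundary.

\begin{theorem}\label{thm:abstract}
Let $v$ be a regular Euler solution, $0<\nu\le1$ and $\eps>0$. Suppose that
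$z\in C^1([0,T];\WW)$ satisfies, at every time,
\begin{enumerate}
\item[{\rm[C1]}] $v-z\in\VV$,
\item[{\rm[C2]}] $\bigl\||z|\,|w|\bigr\|_2\le\frac{k\nu}4\norm{\nabla w}_2$ for
 all $w\in\VV$,
\item[{\rm[C3]}] $\nu\norm{\nabla z}_2^2
 +\nu^{-1}\bigl(\norm z_2^2+\norm z_4^4\bigr)+\norm{z'}_2^2\le\eps$.
\end{enumerate}
Then every Leray--Hopf solution of \eqref{eq:nse} with $f=0$ satisfies
\[
 \cE_\nu(u,v)\le C\bigl(\norm{u_0-v(0)}_2^2+\nu+\eps\bigr),
\]
where $C$ depends only on $G$, $T$ and $v$.
\end{theorem}

The theorem follows from an inequality which we state with a force, for later
use.

\begin{lemma}\label{lem:relative}
Let $\nu>0$, and let $v$ and $z$ be as above, satisfying {\rm[C1]} and
{\rm[C2]}. If $u$ is a Leray--Hopf solution with force $f$ and $w=u-v+z$, then
\begin{multline*}
 \tfrac12\norm{w(t)}_2^2+\frac{k\nu}2\int_0^t\norm{\nabla w}_2^2\,d\tau\\
 \le\tfrac12\norm{w(0)}_2^2+\int_0^t\Bigl(\dual{f+z'}{w}
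 +\bigl(\norm{\nabla v}_\infty+k'\nu\bigr)\norm w_2^2
 +\frac{S^2}{k\nu}\Bigr)d\tau
\end{multline*}
for all $t\in[0,T]$, where
$S=2\nu\norm{\nabla(v-z)}_2+2\norm v_\infty\norm z_2+\norm z_4^2$.
\end{lemma}

\begin{proof}
By [C1], $h=v-z$ belongs to $C^1([0,T];\VV)$. Since \eqref{eq:weak} gives
$u'\in L^1(0,T;\VV')$, we may test with $h$ and find
\[
 \dual{u(t)}{h(t)}=\dual{u_0}{h(0)}
 +\int_0^t\bigl(\dual u{h'}-\nu a(u,h)-b(u,u,h)+\dual fh\bigr)\,d\tau.
\]
We subtract this from \eqref{eq:energy} and add the identity
$\frac12\norm{h(t)}_2^2=\frac12\norm{h(0)}_2^2+\int_0^t\dual h{h'}$. As
$w=u-h$, the result is
\begin{multline*}
 \tfrac12\norm{w(t)}_2^2+\nu\int_0^ta(w,w)\,d\tau\\
 \le\tfrac12\norm{w(0)}_2^2
 +\int_0^t\bigl(\dual{f-h'}w-\nu a(h,w)+b(u,u,h)\bigr)\,d\tau.
\end{multline*}
By antisymmetry, $b(u,u,h)=b(w,w,h)+b(h,w,h)$. The Euler equations give
$b(v,w,v)=\dual{v'}w$, and therefore
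\begin{align*}
 b(w,w,h)&=-b(w,v,w)-b(w,w,z),\\
 b(h,w,h)&=\dual{v'}w-b(z,w,v)-b(v,w,z)+b(z,w,z).
\end{align*}
By [C2] the first line is at most
$\norm{\nabla v}_\infty\norm w_2^2+\frac{k\nu}4\norm{\nabla w}_2^2$. The term
$\dual{v'}w$ turns $\dual{f-h'}w$ into $\dual{f+z'}w$. The three remaining
terms and $-\nu a(h,w)$ add up to at most
\[
 S\,\norm{\nabla w}_2\le\frac{k\nu}4\norm{\nabla w}_2^2+\frac{S^2}{k\nu}.
\]
Now \eqref{eq:korn} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
By [C3] we have $S^2/\nu\le C(\nu+\eps)$, $\norm z_2^2\le\eps$ and
$\dual{z'}w\le\eps+\norm w_2^2$. Lemma~\ref{lem:relative} and Gronwall's lemma
give
\[
 \sup_{t\le T}\norm{w(t)}_2^2+\nu\int_0^T\norm{\nabla w}_2^2\,dt
 \le C\bigl(\norm{u_0-v(0)}_2^2+\nu+\eps\bigr).
\]
It remains to write $u=w+v-z$ and to use [C3] once more.
\end{proof}

For permeable sets, correctors are supplied by the following theorem, which is
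proved in Section~\ref{sec:proof}. We put $\YY=\WW\cap L^\infty(G)^n$.

\begin{theorem}\label{thm:corrector}
Let $K$ be permeable with constants $\Lambda$ and $\delta_0$. There are
$C_0=C_0(G,\Lambda)$ and, for $0<\delta\le\delta_0$, bounded linear operators
$Z_\delta:\YY\to\WW$ with the following properties for all $g\in\YY$.
\begin{enumerate}
\item[{\rm(a)}] $g-Z_\delta g\in\VV$.
\item[{\rm(b)}] $\norm{\nabla Z_\delta g}_2+\delta^{-1}\norm{Z_\delta g}_2
 \le C_0\bigl(\norm g_\infty\capa_\delta(K)^{1/2}+\norm{\nabla g}_2\bigr)$.
\item[{\rm(c)}] If $\norm g_\infty+\delta\norm{\nabla g}_\infty\le M$, then
 $\norm{Z_\delta g}_4^4\le C_0M^4\delta^2\capa_\delta(K)$ and
 \[
  \bigl\||Z_\delta g|\,|w|\bigr\|_2\le C_0M\delta\,\norm{\nabla w}_2,
  \qquad w\in\VV.
 \]
\end{enumerate}
\end{theorem}

Since $|K_\delta|\to0$, we see from (b) and \eqref{eq:cap} that $Z_\delta g\to0$
in $L^2$. Thus $\VV$ is dense in $\HH$, and every $u_0\in\HH$ is an admissible
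initial value, whether it vanishes on $K$ or not.

\begin{corollary}\label{cor:capacity}
Let $K$ be permeable and let $v$ be a regular Euler solution. For
$\nu\le\delta_0$, every Leray--Hopf solution with $f=0$ satisfies
\begin{align*}
 \cE_\nu(u,v)&\le C\bigl(\norm{u_0-v(0)}_2^2+\nu+\nu\capa_\nu(K)\bigr)\\
 &\le5C\bigl(\norm{u_0-v(0)}_2^2+\nu+\nu^{-1}|K_\nu|\bigr),
\end{align*}
where $C$ depends only on $G$, $\Lambda$, $T$ and $v$.
\end{corollary}

\begin{proof}
By Sobolev embedding, $v\in C^1([0,T];\YY)$ and
$M=1+\sup_t(\norm v_\infty+\norm{\nabla v}_\infty)$ is finite. Put
$\delta=\theta\nu$ with $\theta=\min\{1,k/(4C_0M)\}$, and
$z(t)=Z_\delta v(t)$. Then (a) gives [C1] and (c) gives [C2]. By (b), (c) and
\eqref{eq:cap}, condition [C3] holds with $\eps=C\nu(1+\capa_\nu(K))$.
\end{proof}

\begin{remark}
The condition $\nu\capa_\nu(K)\to0$ is a condition of real interpolation. Let
$G=\TT^n$, let $K$ be permeable, and let $\mathcal K(\delta,g)$ be the
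$K$-functional of the couple $(\HH,\VV)$. By (a) and (b),
$\mathcal K(\delta,g)\le C_g\,\delta(1+\capa_\delta(K)^{1/2})$ for $g\in\YY$.
Conversely, if $e$ is a constant unit vector and $h\in\sD_\sigma(\Om)$, then
$1-h\cdot e$ is admissible for the capacity, whence
$\mathcal K(\delta,e)\ge\delta\capa_\delta(K)^{1/2}$. So the condition holds if
and only if all smooth divergence-free fields lie in the closure of $\VV$ in
$(\HH,\VV)_{1/2,\infty}$.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Obstacles of Assouad dimension less than $n-1$}\label{sec:assouad}

Let $G$ be $\RR^n$ or $\TT^n$. The \emph{Assouad dimension} $\dim_AK$ is the
infimum of all $d$ for which there is $L$ such that
\begin{equation}\label{eq:assouad}
 K\cap B(x,R)\ \text{ is covered by at most }L\,(R/r)^d\text{ balls of radius }r
\end{equation}
whenever $x\in G$ and $0<r\le R\le\frac14$ (see \cite{Fraser}). Suppose that
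$\dim_AK<n-1$. By Proposition~\ref{prop:john} in the appendix, the sets
$B\setminus K$ are John domains with a constant independent of the small ball
$B$. Hence $K$ is permeable by Theorem~\ref{thm:drs}. Moreover,
\begin{equation}\label{eq:volume}
 |K_\delta|\le C\,\delta^{n-s},\qquad 0<\delta\le1,
\end{equation}
holds for every $s$ above the upper box dimension of $K$, which is at most
$\dim_AK$. Corollary~\ref{cor:capacity} thus gives our main result.

\begin{theorem}\label{thm:main}
Let $K$ be a compact subset of $\RR^n$ or $\TT^n$, $n\in\{2,3\}$, with
$\dim_AK<n-1$, and choose $s\in[n-2,n-1)$ such that \eqref{eq:volume} holds. Let
$v$ be a regular Euler solution on $[0,T]$. Then, for small $\nu$, every
Leray--Hopf solution of \eqref{eq:nse} with $f=0$ satisfies
\[
 \sup_{t\le T}\norm{u(t)-v(t)}_2^2+\nu\int_0^T\norm{\nabla u}_2^2\,dt
 \le C\bigl(\norm{u_0-v(0)}_2^2+\nu^{\,n-1-s}\bigr),
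\]
with $C$ depending only on $K$, $s$, $T$ and $v$. In particular, the inviscid
limit holds and the dissipation vanishes whenever $u_0\to v(0)$ in $L^2$.
\end{theorem}

\begin{remark}\label{rem:examples}
A self-similar set of dimension $s$ satisfying the open set condition is Ahlfors
regular. It has $\dim_AK=s$ and satisfies \eqref{eq:volume} with this $s$. The
exponent $n-1-s$ is then $1-\log_32\approx0.37$ for the ternary Cantor set in
the plane, $2-\log_34\approx0.74$ for the von Koch curve in space, and
$2-\log_38\approx0.11$ for the Sierpi\'nski carpet. The carpet may span a whole
cross-section of $\TT^3$.
\end{remark}

\begin{remark}
The bound $n-1$ is optimal for convergence to the Euler flow in $G$. If $K$
contains a piece of a smooth hypersurface, then all fields in the $L^2$-closure
of $\VV$ have vanishing normal component there. An Euler flow which crosses that
piece is therefore not even a weak limit of solutions of \eqref{eq:nse}.
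\end{remark}

\subsection{Lower bounds}\label{sec:lower}

We check that the obstacles in Remark~\ref{rem:examples} are felt by the fluid.
Let $\partial G=\emptyset$, and let $\mu$ be a finite Borel measure on $K$ with
\begin{equation}\label{eq:frostman}
 \mu(B(x,r))\le C\,r^s\quad\text{for all }x\text{ and }r,\qquad\text{where }
 s>n-2.
\end{equation}
For continuous $\phi\in H^1(G)$ let $\phi_r(x)$ be its mean over $B(x,r)$.
Poincar\'e's inequality gives
$|\phi_r(x)-\phi_{r/2}(x)|^2\le Cr^{2-n}\int_{B(x,r)}|\nabla\phi|^2$. By
Fubini's theorem,
\[
 \norm{\phi_r-\phi_{r/2}}_{L^2(\mu)}^2\le Cr^{s+2-n}\norm{\nabla\phi}_2^2,
 \quad\text{and likewise}\quad
 \norm{\phi_r}_{L^2(\mu)}^2\le Cr^{s-n}\norm\phi_2^2.
\]
Summation over $r=2^{-i}\rho$ yields the familiar trace inequality
\[
 \rho^{n-s}\norm\phi_{L^2(\mu)}^2
 \le C\bigl(\norm\phi_2^2+\rho^2\norm{\nabla\phi}_2^2\bigr),
 \qquad0<\rho\le\tfrac14.
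\]
We apply it to $\phi=v(t)-h$ with $h\in\sD_\sigma(\Om)$, let $h\to u(t)$ in
$H^1$, and integrate:
\begin{equation}\label{eq:trace}
 \rho^{n-s}\int_0^T\!\!\int_K|v|^2\,d\mu\,dt
 \le C\int_0^T\norm{u-v}_2^2+\rho^2\norm{\nabla(u-v)}_2^2\,dt.
\end{equation}

\begin{theorem}\label{thm:lower}
In the situation of Theorem~\ref{thm:main} let $u_0=v(0)$. Suppose that
\eqref{eq:frostman} holds with the same $s$ and that
$\int_0^T\int_K|v|^2\,d\mu\,dt>0$. Then there is $c>0$ such that, for small
$\nu$,
\[
 \cE_\nu(u,v)\ge c\,\nu^{\frac{n-s}2}\qquad\text{and}\qquad
 \int_0^T\norm{\nabla u}_2^2\,dt\ge c\,\nu^{-\frac{(n-1-s)(s+2-n)}{n-s}}.
\]
\end{theorem}

\begin{proof}
For the first bound take $\rho=\nu^{1/2}$ in \eqref{eq:trace}. The contribution
of $\nabla v$ is $O(\nu)$, which is negligible because $n-s<2$. For the second
take $\rho^{n-s}=N\nu^{n-1-s}$. If the constant $N$ is large,
Theorem~\ref{thm:main} allows us to absorb the term $\norm{u-v}_2^2$ on the
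left. This leaves $\int_0^T\norm{\nabla(u-v)}_2^2\,dt\ge c\rho^{n-s-2}$. The
right hand side tends to infinity, so $\nabla v$ may again be dropped.
\end{proof}

Without an obstacle one has $\cE_\nu(u,v)=O(\nu)$, so neither bound can hold in
that case.

\subsection{The friction factor of a fractal grid}\label{sec:friction}

A uniform stream has no strain, and Lemma~\ref{lem:relative} then gives
information for all times. Let $G=\TT^n$, and let the fluid be driven through
the grid $K$ by a constant pressure gradient $f=Fe$, where $F>0$ and $|e|=1$.
The mean velocity of a global Leray--Hopf solution is
\[
 \overline U=\liminf_{t\to\infty}\frac1t\int_0^t\!\!\int_{\TT^n}u\cdot e\,dx\,d\tau.
\]

\begin{theorem}\label{thm:friction}
Let $K\subset\TT^n$ and $s$ be as in Theorem~\ref{thm:main}, and put
$\sigma=n-1-s$. There are constants $F_0$ and $C$, depending only on $K$ and
$s$, such that for $F\ge F_0\nu^2$ every global Leray--Hopf solution satisfies
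$\overline U>0$ and
\[
 F\le C\,\nu^{\sigma}\,\overline U^{\,2-\sigma}.
\]
Thus the friction factor $F/\overline U^{\,2}$ is at most
$C\,\mathrm{Re}^{-\sigma}$, where $\mathrm{Re}=\overline U/\nu$.
\end{theorem}

\begin{proof}
For $U>0$ let $v=Ue$, $\delta=\nu/(4C_0U)$ and $z=Z_\delta v$. If $U/\nu$ is
large, then $\delta\le\delta_0$ and [C1], [C2] hold. By \eqref{eq:cap} and
\eqref{eq:volume} we have $\capa_\delta(K)\le C\delta^{\sigma-1}$. Hence
Theorem~\ref{thm:corrector} gives, again for large $U/\nu$,
\[
 S^2/\nu\le C\nu U^2\capa_\delta(K)\le C_1\nu^\sigma U^{3-\sigma},\qquad
 \norm z_1\le\norm z_2\le CU\delta^{(1+\sigma)/2}\le U/4.
\]
In Lemma~\ref{lem:relative} we have $z'=0$, $\nabla v=0$, $k=1$ and $k'=0$.
Dividing by $t$ and letting $t\to\infty$ we obtain
\[
 0\le F\bigl(\overline U-\tfrac34U\bigr)+C_1\nu^\sigma U^{3-\sigma}.
\]
Now define $U$ by $F=4C_1\nu^\sigma U^{2-\sigma}$. Then
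$(U/\nu)^{2-\sigma}\ge F_0/(4C_1)$ is as large as required, and
$\overline U\ge U/2$.
\end{proof}

\begin{remark}
This is the background flow method, used by {\sc Constantin} and {\sc Doering}
\cite{CD} for a channel and by {\sc Kumar} \cite{Kumar} for helical pipes. For
those smooth walls it bounds the friction factor by a constant.
\end{remark}

\subsection{Obstacles of small box dimension in $\RR^3$}\label{sec:box}

Condition \eqref{eq:assouad} asks $K$ to be thin at all places and scales. For
smaller sets this uniformity can be dropped. Permeability is then not available,
and we verify [C2] by making the corrector small in the critical space $L^3$.

\begin{theorem}\label{thm:box}
Let $K\subset\RR^3$ be compact and $s\in[1,\frac43)$. Suppose that for every
$r\le1$ the set $K$ is covered by at most $Lr^{-s}$ balls of radius $r$. Let $v$
be a regular Euler solution with $m\ge5$. Then $v(0)$ lies in the $L^2$-closure
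of $\VV$, and for $\nu\le1$ every Leray--Hopf solution with $f=0$ satisfies
\[
 \cE_\nu(u,v)\le C\bigl(\norm{u_0-v(0)}_2^2+\nu^{\frac{4-3s}{2-s}}\bigr).
\]
\end{theorem}

\begin{proof}
We write $v$ near $K$ as a superposition of parallel flows, by the inversion
formula for the ray transform (see \cite{Sharafutdinov}), and keep only the rays
which pass close to $K$.

{\em (Parallel flows)} For $\om\in S^2$ let $\pi_\om$ be the orthogonal
projection onto $\om^\perp$. For a measurable family $g=(g_\om)$, bounded in
$H^1(\om^\perp)\cap L^\infty(\om^\perp)$, and a field $\phi$ put
\[
 Rg(x)=\int_{S^2}\om\,g_\om(\pi_\om x)\,d\om,\qquad
 X_\om\phi(y)=\int_\RR\om\cdot\phi(y+\tau\om)\,d\tau\quad(y\in\om^\perp).
\]
The field $Rg$ is divergence-free, and
$\dual{Rg}\phi=\int_{S^2}\dual{g_\om}{X_\om\phi}\,d\om$ for Schwartz fields
$\phi$. The Fourier transform of $X_\om\phi$ is the restriction of
$\om\cdot\widehat\phi$ to $\om^\perp$. From Plancherel's theorem on $\om^\perp$
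and the identity
\[
 \int_{S^2}\int_{\om^\perp}\Phi(\om,\xi)\,d\xi\,d\om
 =\int_{\RR^3}\frac1{|\xi|}\int_{S^2\cap\xi^\perp}\Phi(\om,\xi)\,d\om\,d\xi
\]
we obtain
\begin{equation}\label{eq:fourier}
 \widehat{Rg}(\xi)=\frac{2\pi}{|\xi|}\int_{S^2\cap\xi^\perp}
 \om\,\widehat{g_\om}(\xi)\,d\om.
\end{equation}
The same identity and the Cauchy--Schwarz inequality then give
\begin{equation}\label{eq:gain}
 \norm{\nabla Rg}_2^2
 \le C\int_{S^2}\int_{\om^\perp}|\xi|\,|\widehat{g_\om}|^2\,d\xi\,d\om
 \le C\sup_\om\norm{g_\om}_{L^2(\om^\perp)}\norm{\nabla g_\om}_{L^2(\om^\perp)}.
\end{equation}
By a cut-off and Bogovski\u{\i}'s classical operator in an annulus, choose a
divergence-free $\tilde v\in C^1([0,T];H^4)$ which is supported in a fixed ball
and equals $v$ on $K_1$. The functions
$q_\om=(2\pi^2)^{-1}(-\Delta_y)^{1/2}X_\om\tilde v$ are bounded in
$C^1([0,T];H^3(\om^\perp))$, hence in $C^1([0,T];W^{1,\infty}(\om^\perp))$,
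uniformly in $\om$. Since $\int_{S^2\cap\xi^\perp}\om\,(\om\cdot y)\,d\om=\pi y$
for $y\perp\xi$, formula \eqref{eq:fourier} shows that $Rq=\tilde v$.

{\em (The corrector)} Let $r\le1$, put $A=r^{2-s}$, and cover $K$ by at most
$Lr^{-s}$ balls $B(x_i,r)$. Define
\[
 \zeta_\om(y)=\min\bigl\{1,(2-\dist(y,\pi_\om K)/r)_+\bigr\},\qquad
 z=R(\zeta q).
\]
The support of $\zeta_\om$ has area at most $CA$, so \eqref{eq:gain} gives
$\norm{\nabla z}_2^2\le CA/r$. Further, $\zeta_\om(\pi_\om x)\ne0$ only if the
line $x+\RR\om$ meets one of the balls $B(x_i,3r)$. Estimating the solid angles
of these balls we find
\[
 |z(x)|+|z'(x)|\le C\min\Bigl\{1,\sum_i\frac{r^2}{|x-x_i|^2}\Bigr\}.
\]
As $L^{3/2,\infty}$ is normable, the sum has norm at most $CA$ in that space.
Integration of the distribution function over $(0,1)$ yields
\[
 \norm z_p^p+\norm{z'}_p^p\le CA^{3/2},\qquad p\in\{2,3,4\}.
\]
The map $\tilde v\mapsto z$ is linear, and these estimates show that it is
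bounded from $H^4$ to $\WW$. Hence $z\in C^1([0,T];\WW)$.

{\em (Conclusion)} On $K_r$ we have $z=Rq=v$. Cutting off at infinity as in
Lemma~\ref{lem:density} and mollifying, we see that $v-z\in\VV$. This is [C1],
and letting $r\to0$ proves the assertion on $v(0)$. Next,
\[
 \bigl\||z|\,|w|\bigr\|_2\le\norm z_3\norm w_6\le CA^{1/2}\norm{\nabla w}_2,
\]
so [C2] holds if $r$ is defined by $A=\theta\nu^2$ with a small constant
$\theta$. Finally, [C3] holds with
$\eps=C(\nu^3/r+\nu^2)\le C\nu^{(4-3s)/(2-s)}$, and Theorem~\ref{thm:abstract}
applies.
\end{proof}

\subsection{Partly adherent walls}\label{sec:walls}

Let $G$ be a smooth bounded domain and let $K$ be an arbitrary closed subset of
$\partial G$, so that $\Om=G$. The sets $G\cap B(x,\delta)$ with
$\delta\le\delta_G$ are uniformly star-shaped, hence John domains with a uniform
constant. Thus $K$ is permeable with constants depending only on $G$. If
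$x\in K_\nu$, then the boundary point nearest to $x$ is within $\nu$ of $x$ and
within $2\nu$ of $K$. In normal coordinates this gives, for small $\nu$,
\[
 \nu^{-1}|K_\nu|\le2\area\{y\in\partial G:\dist(y,K)<2\nu\}.
\]
Since $K$ is closed, the right hand side decreases to $2\area(K)$. From
Corollary~\ref{cor:capacity} we obtain the following.

\begin{theorem}\label{thm:walls}
Let $G\subset\RR^n$ be a smooth bounded domain and let $v$ be a regular Euler
solution in $G$. There is $C=C(G,T,v)$ with the following property. Let
$K\subset\partial G$ be closed, and let $u^\nu$ be Leray--Hopf solutions with
$f=0$ which satisfy the no-slip condition on $K$ and the slip condition on
$\partial G\setminus K$. If $u^\nu(0)\to v(0)$ in $L^2$, then
\[
 \limsup_{\nu\to0}\cE_\nu(u^\nu,v)\le C\area(K).
\]
In particular, the inviscid limit holds whenever $K$ has area zero.
\end{theorem}

\begin{remark}
Here $K$ may have full dimension $n-1$. The two extreme cases are known. For
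$K=\emptyset$ this is the inviscid limit under Navier's condition, see
{\sc Iftimie} and {\sc Planas} \cite{IP}. For $K=\partial G$ and $n=3$ it is the
bound of \cite{VY}, where the constant is more explicit.
\end{remark}

\section{Proof of Theorem~\ref{thm:corrector}}\label{sec:proof}

Cutting off the velocity and restoring its divergence by a Bogovski\u{\i}
operator is the method used for small obstacles in \cite{Lacave,LM,Hoefer}. We
carry it out on overlapping balls, with capacitary potentials as cut-offs. All
constants in this section depend only on $G$ and $\Lambda$.

\subsection{Local capacities}
Let $(x_j)$ be a maximal $\delta/2$-separated subset of $K$. It is finite, and
the balls $B(x_j,\delta/2)$ cover $K$. We put
\[
 B_j=B(x_j,\delta),\qquad D_j=G\cap B(x_j,2\delta),\qquad
 c_j=\capa_\delta(K\cap\overline{B_j}).
\]
No point lies in more than $C$ of the sets $D_j$. Choose
$\chi_j\in C_c^\infty(B_j)$ with $0\le\chi_j\le1$, $|\nabla\chi_j|\le C/\delta$
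and $\sum_j\chi_j=1$ near $K$.

\begin{lemma}\label{lem:local}
We have $c_j\le C\delta^{n-2}$ and $\sum_jc_j\le C\capa_\delta(K)$.
\end{lemma}

\begin{proof}
The first bound is contained in \eqref{eq:cap}. Let $\zeta$ be admissible for
$\capa_\delta(K)$, and let $\eta_j$ be the cut-off from the proof of
Lemma~\ref{lem:mazya}, centred at $x_j$. Then $\eta_j\zeta$ is admissible for
$c_j$, whence $c_j\le C\int_{D_j}|\nabla\zeta|^2+\delta^{-2}\zeta^2$. We sum
over $j$ and take the infimum over $\zeta$.
\end{proof}

The functions with values in $[0,1]$ which are admissible for $c_j$ form a
convex set. A minimising sequence $(\zeta_j^l)_l$ therefore converges in
$H^1(G)$, and without loss of generality almost everywhere. Its limit $\zeta_j$
satisfies
\begin{equation}\label{eq:potential}
 0\le\zeta_j\le1,\qquad
 \norm{\nabla\zeta_j}_2^2+\delta^{-2}\norm{\zeta_j}_2^2=c_j.
\end{equation}

\subsection{Construction of $Z_\delta$ and proof of (a) and (b)}
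Let $g\in\YY$ and $y_j=\chi_j\zeta_jg$. This field belongs to $H^1(G)^n$, is
supported in $B_j$ and is tangent to $\partial G$. Hence $\nabla\cdot y_j$ has
integral zero over $G\cap B_j$. Since $|K|=0$, it also has integral zero over
$\Om\cap B_j$. Let $\cB_j$ be the operator which permeability provides on
$\Om\cap B_j$, its values being extended by zero. We define
\[
 z_j=y_j-\cB_j(\nabla\cdot y_j),\qquad Z_\delta g=\sum_jz_j.
\]
Each $z_j$ depends linearly on $g$, belongs to $\WW$ and vanishes outside $B_j$.

To prove (a) we write
\[
 g-Z_\delta g=\Bigl(1-\sum_j\chi_j\zeta_j\Bigr)g+\sum_j\cB_j(\nabla\cdot y_j).
\]
The last sum lies in $H^1_0(\Om)^n$. The first term is the $H^1$-limit of the
fields $(1-\sum_j\chi_j\zeta_j^l)g$, by the boundedness of $g$ and dominated
convergence, and these fields vanish near $K$. Thus
$g-Z_\delta g\in\widehat\VV$, and Lemma~\ref{lem:density} gives (a).

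By the product rule, \eqref{eq:potential}, the bound for $\cB_j$ and
Poincar\'e's inequality in $H^1_0(B_j)$,
\begin{equation}\label{eq:zj}
 \norm{\nabla z_j}_2+\delta^{-1}\norm{z_j}_2
 \le C\bigl(\norm g_\infty\,c_j^{1/2}+\norm{\zeta_j\nabla g}_{L^2(D_j)}\bigr).
\end{equation}
We square, use $\zeta_j\le1$ and sum over $j$. The bounded overlap and
Lemma~\ref{lem:local} give (b).

\subsection{Proof of (c)}
By \eqref{eq:potential} we have
$\norm{\zeta_j\nabla g}_2\le\delta\norm{\nabla g}_\infty c_j^{1/2}$, so the
right hand side of \eqref{eq:zj} is at most $CMc_j^{1/2}$. Together with
\eqref{eq:poincare} on $D_j$ this yields
\begin{equation}\label{eq:zj24}
 \norm{z_j}_2\le CM\delta\,c_j^{1/2},\qquad
 \norm{z_j}_4\le CM\delta^{1-n/4}c_j^{1/2}.
\end{equation}
Since $c_j\le C\delta^{n-2}$, the second bound implies
\[
 \norm{z_j}_4^4\le CM^4\delta^2c_j\qquad\text{and}\qquad
 \norm{z_j}_4\le CM\delta^{n/4}.
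\]
Summation of the first of these proves the estimate for $\norm{Z_\delta g}_4$.

Finally let $w\in\VV$. We split off its mean over $D_j$ and use
\eqref{eq:zj24} and \eqref{eq:poincare}:
\begin{align*}
 \bigl\||z_j|\,|w|\bigr\|_2
 &\le\norm{z_j}_2\,|w_{D_j}|+\norm{z_j}_4\,\norm{w-w_{D_j}}_{L^4(D_j)}\\
 &\le CM\delta\,\bigl(c_j^{1/2}\,|w_{D_j}|+\norm{\nabla w}_{L^2(D_j)}\bigr).
\end{align*}
Lemma~\ref{lem:mazya}, applied to the components of $w$, gives
$c_j^{1/2}|w_{D_j}|\le C\norm{\nabla w}_{L^2(D_j)}$, however small $c_j$ may be.
Squaring and summing over $j$ completes the proof. \qed

\section{Appendix}

\subsection*{Complements of thin sets are John domains}
Statements of the following kind are familiar from the theory of porous sets and
uniform domains. We give a proof because we need a constant which is independent
of the ball.

\begin{proposition}\label{prop:john}
Let $K$ be a closed subset of $\RR^n$ or $\TT^n$ which satisfies
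\eqref{eq:assouad} with some $d<n-1$. There is $c=c(n,d,L)>0$ such that
$B\setminus K$ is a $c$-John domain for every open ball $B$ of radius
$R\le\frac14$.
\end{proposition}

\begin{proof}
{\em (Holes)} Fix $\eps\in(0,\frac14]$ with $L6^n\eps^{n-d}<1$. Given a ball
$B(p,r)$ with $r\le\frac14$, cover $K\cap B(p,r)$ by at most $L\eps^{-d}$ balls
of radius $\eps r$. The concentric balls of radius $3\eps r$ have smaller total
volume than $B(p,r/2)$, so they miss a point $y\in B(p,r/2)$. Then
$B(y,2\eps r)\subset B(p,r)\setminus K$.

Now let $x\in B\setminus K$. For $i\ge0$ put $B_i=x+2^{-i}(B-x)$, a ball of
radius $r_i=2^{-i}R$. These balls contain $x$ and decrease with $i$. Choose
$y_i$ with $B(y_i,2\eps r_i)\subset B_i\setminus K$. Since $B_0=B$, the point
$y_0$ can be chosen independently of $x$.

{\em (Links)} Fix $\eta\in(0,\eps/2]$ with $L\eta^{-d}(4\eta/\eps)^{n-1}<1$.
This is possible because $d<n-1$. Let $P$ be a hyperplane through the origin
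orthogonal to $y_i-y_{i+1}$. For $h\in P$ with $|h|<\eps r_i/2$ consider the
polygonal path with vertices
\[
 y_{i+1},\quad y_{i+1}+h,\quad y_i+h,\quad y_i.
\]
Its length is at most $3r_i$. The $\eta r_i$-neighbourhoods of its first and
last segments lie in the balls $B(y_{i+1},\eps r_i)$ and $B(y_i,\eps r_i)$,
which are contained in $B_i\setminus K$. The $\eta r_i$-neighbourhood of the
middle segment lies in the convex hull of these two balls, hence in $B_i$.

Cover $K\cap B_i$ by at most $L\eta^{-d}$ balls of radius $\eta r_i$. The
neighbourhood of the middle segment meets a given one of them only if $h$ lies
in a certain ball of radius $2\eta r_i$ in $P$. By the choice of $\eta$, these
exceptional balls have too small an $(n-1)$-dimensional measure to cover
$\{h\in P:|h|<\eps r_i/2\}$. Hence there is a path $\gamma_i$ from $y_{i+1}$ to
$y_i$, of length at most $3r_i$, whose $\eta r_i$-neighbourhood lies in
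$B\setminus K$.

{\em (The curve)} Since $y_i\to x$, the paths $\gamma_i$ join up to a
rectifiable curve from $x$ to $y_0$ in $B\setminus K$. A point of $\gamma_i$ is
reached after arc length at most $\sum_{l\ge i}3r_l=6r_i$, and it has distance
at least $\eta r_i$ from the boundary of $B\setminus K$. The claim follows with
$c=\eta/6$.
\end{proof}

\end{document}
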